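\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\CGrp}{\mathsf{CGrp}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\poly}[1]{\mathsf{Poly}^{\leq #1}}
\newcommand{\homog}[1]{\mathsf{Homog}^{#1}}
\newcommand{\J}{\EuScript{J}}
\newcommand{\cA}{\EuScript{A}}
\newcommand{\cC}{\EuScript{C}}
\newcommand{\cD}{\EuScript{D}}
\newcommand{\cP}{\EuScript{P}}
\newcommand{\cR}{\EuScript{R}}
\newcommand{\cU}{\EuScript{U}}
\newcommand{\cX}{\EuScript{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
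\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Orthogonal calculus with values in an arbitrary localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary set $S$ of maps of spaces we study the Weiss tower formed inside the $\infty$-category of $S$-local spaces. For every reduced functor and every loop functor, we prove that the derivatives of this tower are the stable localizations of the classical derivatives, and we determine its layers up to base change along a map of constant functors. We also classify homogeneous functors with values in any pointed presentable $\infty$-category in which finite products commute with filtered colimits. This covers every localization of spaces or spectra. Counterexamples show that neither the hypothesis on the functor nor the hypothesis on the target can be omitted.
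\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Orthogonal calculus \cite{We95} resolves a functor $F$ from Euclidean spaces to based spaces into a tower of polynomial functors. The layers are described by spectra $\partial_nF$ with an $O(n)$-action. One often computes with this tower rationally, at a prime, or at a chromatic height, so it is natural to ask what happens to it when the values of $F$ are localized.

Barnes \cite{Ba17} developed the rational theory, and Taggart \cite{Ta24} treated localization at a set of maps $S$. Taggart's main theorem identifies a model category of homogeneous functors whose \emph{derivative} is local with the category of levelwise local spectra with an $O(n)$-action. The \emph{values} of these functors need not be local. To obtain a tower with local values, \cite{Ta24} assumes that local objects are closed under sequential colimits. It classifies homogeneous functors inside the local polynomial functors when the localization is nullification at a finite complex. Both hypotheses already exclude $p$-completion.

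The difficulty is that localization does not preserve fibre sequences, while polynomial approximation does not preserve locality. In this paper we remove all hypotheses on $S$.

\subsection*{Overview}
Let $S$ be a set of maps of spaces. Write $T_n^SF$ for the universal $n$-polynomial functor under $F$ with $S$-local values, and put
\[
D_n^SF=\fib(T_n^SF\to T_{n-1}^SF),\qquad \partial_n^SF=\partial_nT_n^SF .
\]
Let $L$ be the localization of spectra onto those $E$ for which all the spaces $\Omega^\infty\Sigma^jE$ are $S$-local. For mod $p$ homology, $L$ is $p$-completion. Recall that $F$ is \emph{reduced} if $T_0F\simeq\ast$.

\begin{thm*}[Theorem \ref{thm:derivatives}]
Let $S$ be any set of maps of spaces, and let $F$ be either reduced or of the form $\Omega F'$. For every $n\geq1$,
\[
\partial_n^SF\simeq L\,\partial_nF .
\]
Moreover, there is a map
\[
D_n^SF(V)\longrightarrow\Omega^\infty L\big[(S^{\R^n\otimes V}\wedge\partial_nF)_{hO(n)}\big],
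\]
natural in $V$, which is a base change of a map of constant functors.
\end{thm*}

If the maps in $S$ are suspensions, the formula for the derivatives holds for every $F$ (Corollary \ref{cor:suspension}). It also holds for every spectrum-valued functor and every localization of spectra (Corollary \ref{cor:spectra}).

Next, let $\cC$ be a pointed presentable $\infty$-category. Following Barnes and Oman \cite{BO13}, we define $\homog{n}(\cC)$ as the colocalization of the $\cC$-valued $n$-polynomial functors at the maps inverted by $\partial_n$.

\begin{thm*}[Theorem \ref{thm:classification}]
Suppose that in $\cC$ either finite products commute with filtered colimits, or finite limits commute with sequential colimits. For every $n\geq 1$, differentiation is an equivalence
\[
\partial_n\colon\homog{n}(\cC)\xrightarrow{\ \simeq\ }\Sp(\cC)^{BO(n)} .
\]
In particular, this holds for $\cC=L_S\Top_\ast$ and $\cC=L_S\Sp$ for every set $S$.
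\end{thm*}

For $\cC=L_S\Top_\ast$, the homogeneous functors are exactly the suspensions of the local $n$-polynomial functors $F$ with $T_{n-1}^SF\simeq\ast$ (Proposition \ref{prop:weak}).

\subsection*{Applications}

\subsubsection*{Bousfield classes}
The equivalences of reduced functors in the local calculus are determined by the stable localization $L$.

\begin{thm*}[Corollary \ref{cor:whitehead}]
A map of based reduced functors is inverted by $T_n^S$ if and only if it is inverted by $L\partial_1,\dots,L\partial_n$.
\end{thm*}

This extends the classification from homogeneous functors to all reduced polynomial functors, in the sense of Corollary \ref{cor:reduced}.

\subsubsection*{Counterexamples}
Four natural strengthenings of the theorems above are false.
\begin{enumerate}
\item The base change in the formula for the layers cannot be omitted (Example \ref{ex:KU}).
\item The formula for the derivatives does not hold for all $F$ (Example \ref{ex:BO}).
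\item The local $n$-polynomial functors with $T_{n-1}^SF\simeq\ast$ are not determined by $\partial_n$, even for mod $2$ homology (Proposition \ref{prop:Q2}).
\item The classification does not hold for all pointed presentable $\cC$ (Proposition \ref{prop:arrows}).
\end{enumerate}
We do not compute the constant functors in (1) in general, and we do not claim that our conditions on $\cC$ are necessary.

\subsection*{Relation to other work}
The closest work is \cite{Ta24}. For spaces, our classification shows that $T_n^S$ carries the homogeneous functors with local derivative considered there equivalently onto a category of functors with local values. It also addresses the problem, raised in that paper, of developing the calculus for general targets. Two statements in the arXiv version of \cite{Ta24} need an additional hypothesis. The classical homogeneous functor on a local spectrum need not have local values (Example \ref{ex:KU}). If $L_S\Sp$ is not stable, it must be replaced by its stabilization in the classification (Corollary \ref{cor:spectra}).

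Spectrum-valued polynomial functors are classified in \cite{MT,BKT}, and \cite{BKT} notes that its methods extend to stable targets. The case of our classification in which sequential colimits are left exact is a formal consequence of Weiss' theorem and parallels \cite[\S6.1]{HA}. The substance lies in the other case. We use the viewpoint of Anel, Biedermann, Finster and Joyal \cite{ABFJ} that polynomial functors form an $\infty$-topos. Three techniques are adapted from Bousfield \cite{Bo94} and Farjoun \cite{Fa96}: passing infinite loop structures through a product-preserving localization, localizing fibrewise, and building the total space of a fibration by colimits.

\subsection*{Conventions}
We work with $\infty$-categories \cite{HTT,HA}. We write $\Top$, $\Top_\ast$ and $\Sp$ for spaces, based spaces and spectra, and $S^{nV}$ for $S^{\R^n\otimes V}$. A space $X$ is \emph{$S$-local} if $\Map(Q,X)\to\Map(P,X)$ is an equivalence for all $f\colon P\to Q$ in $S$. These are unbased mapping spaces; see Remark \ref{rem:based} for the based variant.

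We may assume that the maps in $S$ are bijective on $\pi_0$, since otherwise every based local space is contractible. Then $L_S$ preserves $\pi_0$, and any union of components of a local space is local. Local spaces are closed under $\Map(X,-)$, so $L_S$ preserves finite products.

\part{Local orthogonal calculus}

\section{Polynomial functors}

\subsection{Polynomial functors}
Let $\J$ be the $\infty$-category of finite-dimensional real inner product spaces and linear isometric embeddings. We identify objects of a presentable $\infty$-category $\cC$ with constant functors $\J\to\cC$.

\begin{definition}
A functor $F\colon\J\to\cC$ is \emph{$n$-polynomial} if the map
\[
F(V)\longrightarrow\tau_nF(V)=\holim_{0\neq U\subseteq\R^{n+1}}F(V\oplus U)
\]
is an equivalence for all $V$. These functors form a full subcategory $\poly{n}(\cC)$.
\end{definition}

The limit is topologized. It is the limit of $F$ weighted by Weiss' sphere bundle functor $S\gamma_{n+1}(V,-)$ \cite[Proposition 4.2]{We95}.

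\begin{prop}[{\cite[\S\S5--6]{We95}, \cite{We98}, \cite[Theorem A and \S7]{ABFJ}}]
The weights $S\gamma_{n+1}(V,-)$ are compact in $\Fun(\J,\Top)$. The functor $T_n=\colim_k\tau_n^k$ is a left exact reflection of $\Fun(\J,\Top)$ onto $\poly{n}(\Top)$. Every $n$-polynomial functor is $(n+1)$-polynomial. The $0$-polynomial functors are the constant ones, and $T_0F=\colim_kF(\R^k)$.
\end{prop}

By compactness, $\tau_n$ is a retract of a finite limit. It therefore commutes with left exact functors of the target, and with filtered colimits of spaces. By left exactness, $\cP_n=\poly{n}(\Top)$ is an $\infty$-topos. In particular, colimits in $\cP_n$ are stable under base change, and the target of an effective epimorphism is the colimit of its \v{C}ech nerve.

\begin{lem}\label{lem:epi}\leavevmode
\begin{enumerate}
\item If $X(V)$ is contractible for all $V$ of large dimension, then $T_nX\simeq\ast$.
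\item A map in $\cP_n$ is an effective epimorphism if its image under $T_0$ is surjective on $\pi_0$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), each application of $\tau_n$ lowers the dimension bound by one.

For (2), $T_0$ preserves image factorizations, so it suffices to show that a monomorphism $X\to Y$ inverted by $T_0$ is an equivalence. For $y\in Y(V)$, the functor
\[
W\longmapsto\fib_y\big(X(V\oplus W)\to Y(V\oplus W)\big)
\]
is $n$-polynomial. Its values are empty or contractible and their colimit is contractible, so they are contractible for large $W$. By (1) they are all contractible.
\end{proof}

\subsection{Local polynomial functors}
Let $\cD$ be a compactly generated $\infty$-category. It is the category of left exact functors $(\cD^\omega)^{\mathrm{op}}\to\Top$. Composition with $T_n$ therefore defines a left exact reflection onto $\poly{n}(\cD)$, which we again call $T_n$.

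\begin{prop}\label{prop:iterate}
Let $\ell\colon\cD\to\cC$ be a reflection onto a full subcategory closed under $\kappa$-filtered colimits, with $\kappa$ regular. The $\kappa$-fold transfinite iterate $T_n^{\cC}$ of $T_n\ell$ is a reflection of $\Fun(\J,\cD)$ onto $\poly{n}(\cC)$. If $\ell$ preserves finite products, so does $T_n^{\cC}$.
\end{prop}
\begin{proof}
Put $X_0=X$ and $X_{\alpha+1}=T_n\ell X_\alpha$, and take colimits at limit ordinals. Then $X_\kappa$ is a $\kappa$-filtered colimit both of the $\cC$-valued functors $\ell X_\alpha$ and of the $n$-polynomial functors $X_{\alpha+1}$. Hence it lies in $\poly{n}(\cC)$. Every step is inverted by $\Map(-,Y)$ for $Y\in\poly{n}(\cC)$. Finally, $T_n$ and filtered colimits in $\cD$ preserve finite products.
\end{proof}

Every presentable $\cC$ arises in this way, with $\cD=\mathsf{Ind}(\cC^\kappa)$ for a large $\kappa$. For $\cD=\Top$ and $\ell=L_S$ we write $T_n^S$. If local spaces are closed under sequential colimits, then $T_n^S=T_nL_S$, as in \cite{Ta24}.

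\begin{definition}
A functor is \emph{local} if its values are $S$-local. A map in $\cP_n$ is a \emph{local equivalence} if $T_n^S$ inverts it, and a \emph{universal} local equivalence if all its base changes are local equivalences. An object $A\in\cP_n$ is \emph{acyclic} if $T_n^SA\simeq\ast$.
\end{definition}

Local equivalences include the maps of $S$. They are closed under colimits and, by Proposition \ref{prop:iterate}, under products with arbitrary objects. Universal local equivalences are closed under composition and base change.

\begin{lem}\label{lem:fibre}
Let $g\colon E\to X$ be a based map in $\cP_n$ with $T_0X$ connected and with acyclic fibre $A$. Then $g$ is a universal local equivalence.
\end{lem}
\begin{proof}
The base point of $X$ is an effective epimorphism by Lemma \ref{lem:epi}. So any base change $E'\to X'$ of $g$ becomes a projection $A\times X''\to X''$ over some effective epimorphism $X''\to X'$. It is then the colimit of projections $A\times X''_m\to X''_m$, where $X''_\bullet$ is the \v{C}ech nerve. These are local equivalences.
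\end{proof}

\begin{rem}\label{rem:based}
Let $S$ consist of based maps of connected spaces. Testing locality with based mapping spaces constrains only the base component. If $T_0F$ is connected, this convention gives the same $T_n^SF$.

To see this, let $Y$ be $n$-polynomial and local in the based sense. A based map to $Y$ from a functor with connected $T_0$ lands in the part of $Y$ over the base component of $T_0Y$. So we may assume that $T_0Y$ is connected, and it suffices to show that $Y$ is local. Given $f\colon P\to Q$ in $S$ and $P\to Y(V)$, consider the space of extensions of $P\to Y(V\oplus W)$ over $Q$. It is an $n$-polynomial functor of $W$. For large $W$ the map lands in the base component, so this space is contractible. Lemma \ref{lem:epi}(1) now shows that $Y$ is local.
\end{rem}

\section{Differentiation}

\subsection{The derivatives}
For $n\geq1$ and $\Theta\in\Sp^{BO(n)}$, put
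\[
h_n\Theta(V)=(S^{nV}\wedge\Theta)_{hO(n)},\qquad H_n\Theta=\Omega^\infty h_n\Theta .
\]

\begin{prop}[{\cite[5.3, 5.7, 7.3, 8.3]{We95}, \cite[8.3, 10.1]{BO13}}]\label{prop:classical}\leavevmode
\begin{enumerate}
\item The functor $h_n\Theta$ is $n$-polynomial and $T_{n-1}h_n\Theta=0$. The functor $H_n$ is an equivalence from $\Sp^{BO(n)}$ to the based $n$-polynomial functors $F$ with $T_{n-1}F\simeq\ast$. For a based functor $F$, define $\partial_nF$ by $H_n\partial_nF\simeq\fib(T_nF\to T_{n-1}F)$.
\item If $F$ is based and $n$-polynomial, the fibre of $F(V)\to\tau_{n-1}F(V)$ is $\Omega^\infty(S^{nV}\wedge\partial_nF)$.
\item If $F$ is based and reduced, there is a fibre sequence $T_nF\to T_{n-1}F\to H_n\Sigma\partial_nF$.
\end{enumerate}
\end{prop}

It follows that $H_n$ and $\partial_n$ preserve finite limits and filtered colimits. Moreover, the restriction of $\partial_n$ to $\poly{n}(\Top_\ast)$ is right adjoint to $H_n$. For a spectrum-valued functor $E$ we put $\partial_nE=\partial_n\Omega^\infty E$. On spectrum-valued functors $\partial_n$ is exact and preserves filtered colimits, so it preserves all colimits.

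\subsection{The stable localization}
Let $C_f$ be the mapping cone of $f\in S$. It is a based space with $L_SC_f\simeq\ast$. All the spaces $\Omega^\infty\Sigma^jE$ are $S$-local exactly when the mapping spectra from the $\Sigma^\infty C_f$ to $E$ vanish. Thus $L$ is an exact functor, and the $L$-acyclic spectra form the localizing subcategory generated by the $\Sigma^\infty C_f$. This subcategory is closed under smashing with any spectrum. Put
\[
G_k\Theta(V)=\Omega^\infty L\big(h_k\Theta(V)\big).
\]

\begin{lem}\label{lem:G}\leavevmode
\begin{enumerate}
\item If $Y$ is based, local and $n$-polynomial, then $\partial_nY$ is $L$-local.
\item The functor $G_k\Theta$ is local and $k$-polynomial. The map $H_k\Theta\to G_k\Theta$ induces an $L$-equivalence on every $\partial_j$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from Proposition \ref{prop:classical}(2), since local spaces are closed under limits.

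For (2), the exact functor $L$ commutes with $\tau_k$. The fibre of $h_k\Theta\to Lh_k\Theta$ has $L$-acyclic values. By the coend formula it is built by colimits from functors $\J(V,-)_+\wedge A$ with $A$ an $L$-acyclic spectrum. The $j$-th derivative of such a functor is $\partial_j(\Sigma^\infty_+\J(V,-))\wedge A$, which is $L$-acyclic.
\end{proof}

\begin{lem}\label{lem:acyclic}
Let $X\in\cP_n$ be based and reduced. If $\partial_kX$ is $L$-acyclic for $1\leq k\leq n$, then $X$ is acyclic.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:fibre} to the maps $T_kX\to T_{k-1}X$. This reduces us to $X=H_k\Theta$ with $k\leq n$ and $\Theta$ an $L$-acyclic spectrum with $O(k)$-action.

Consider the class of those $\Theta$ for which $H_k\Sigma^j\Theta$ is acyclic for all $j\in\Z$. It is closed under shifts and filtered colimits, and under extensions by Lemma \ref{lem:fibre}. So it is a localizing subcategory. By the bar resolution, the $L$-acyclic objects of $\Sp^{BO(k)}$ are generated by the objects $O(k)_+\wedge\Sigma^\infty C_f$. We may therefore assume that, for large $V$,
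\[
X(V)\simeq\Omega^\infty\Sigma^\infty K,\qquad K=\Sigma^{j+k\dim V}C_f .
\]

Here $L_SK\simeq\ast$. Since $L_S$ preserves finite products, $\Omega^\infty\Sigma^\infty K\to L_S\Omega^\infty\Sigma^\infty K$ is an infinite loop map. It is determined by its restriction to $K$, so it is null. A localization map which is null has contractible target. Thus $L_SX(V)\simeq\ast$ for large $V$, and $T_nL_SX\simeq\ast$ by Lemma \ref{lem:epi}(1).
\end{proof}

\subsection{Changing the value at infinity}
For $Z\in\cP_n$ and a map of spaces $B\to T_0Z$, write
\[
Z_B=B\times_{T_0Z}Z .
\]
Then $T_0Z_B=B$. If $Z$ and $B\to T_0Z$ are based, $Z_B\to Z$ is an equivalence on all derivatives. The functor $B\mapsto Z_B$ from $\Top_{/T_0Z}$ to $\cP_n$ preserves colimits.

\begin{definition}
An object $Z\in\cP_n$ is \emph{nilpotent} if $Z\to T_0Z$ is a finite composite of base changes of maps $\ast\to R$, where each $R\in\cP_n$ is based and reduced.
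\end{definition}

If $Z$ is nilpotent, so is every $Z_B$. Local equivalences are not stable under base change in general. The next lemma supplies the one case that we need.

\begin{lem}\label{lem:cells}
Let $Z\in\cP_n$ be nilpotent and let $f\colon P\to Q$ be in $S$. Let $q\colon Q\to T_0Z$ be a map which lifts to $Z(V)$ for some $V$. Then $Z_P\to Z_Q$ is a local equivalence.
\end{lem}
\begin{proof}
Put $U=T_n\J(V,-)$. The infinite Stiefel manifold is contractible, so $U$ is reduced and $U\to\ast$ is an effective epimorphism. Thus $Z_P\to Z_Q$ is the colimit of the maps $U^{m+1}\times Z_P\to U^{m+1}\times Z_Q$. It suffices to show that $U\times Z_P\to U\times Z_Q$ is a local equivalence.

We work in the $\infty$-topos $\cX=(\cP_n)_{/U\times Q}$. Let $\cU\subseteq\cX$ be the closure under colimits of the objects $X\times U\times Q$ with $X\in\cP_n$. Since colimits are stable under base change, $\cU$ is closed under finite products in $\cX$. For the same reason, $P\times_QE\to E$ is a local equivalence for every $E\in\cU$: on the generators this map is $X\times U\times f$. So it suffices to prove that $U\times Z_Q$ lies in $\cU$.

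Say that a pointed object $E$ of $\cX$ has \emph{length $m$} if there are pointed maps
\[
E=E_m\to E_{m-1}\to\dots\to E_0=U\times Q ,
\]
each inverted by $T_0$ and with fibre of the form $A_i\times U\times Q$ for a based $A_i\in\cP_n$.

We first show that $U\times Z_Q$ has finite length. The lift of $q$ gives a map $U\times Q\to Z$. Its composite to $T_0Z$ factors through $T_0(U\times Q)=Q$ as $q$, so it makes $U\times Z_Q$ a pointed object of $\cX$. By nilpotence there is a tower as above with $E_i=E_{i-1}\times_{R_i}\ast$ and $R_i$ reduced. The base point of $E_i$ provides a nullhomotopy of $U\times Q\to E_{i-1}\to R_i$. Hence the fibre of $E_i\to E_{i-1}$ is $\Omega R_i\times U\times Q$, as required.

We now show by induction on $m$ that every object of length $m$ lies in $\cU$. The case $m=0$ is clear. The base point of $E_{m-1}$ is inverted by $T_0$, so it is an effective epimorphism. Pulling its \v{C}ech nerve back to $E_m$ expresses $E_m$ as the colimit of a simplicial object with terms
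\[
\fib(E_m\to E_{m-1})\times(\Omega E_{m-1})^{r},\qquad r\geq0,
\]
where fibres, products and loops are formed in $\cX$. The first factor is a generator of $\cU$. Looping the tower shows that $\Omega E_{m-1}$ has length $m-1$, so it lies in $\cU$ by induction. Hence $E_m\in\cU$.
\end{proof}

\begin{prop}\label{prop:base}
Let $Z\in\cP_n$ be local and nilpotent. Every map of spaces $B_0\to T_0Z$ has a factorization $B_0\to B\to T_0Z$ such that $Z_B$ is local and $Z_{B_0}\to Z_B$ is a local equivalence.
\end{prop}
\begin{proof}
Let $S_Z$ be the set of maps $P\to Q$ in $\Top_{/T_0Z}$ whose underlying map is in $S$ and for which $Q\to T_0Z$ lifts to some $Z(V)$. Let $B_0\to B$ be the $S_Z$-localization in $\Top_{/T_0Z}$. The functor $B'\mapsto T_n^SZ_{B'}$ preserves colimits, and it inverts $S_Z$ by Lemma \ref{lem:cells}. So it inverts $B_0\to B$.

For $P\to Q$ in $S$, the map $\Map(Q,Z_B(V))\to\Map(P,Z_B(V))$ lies over the equivalence $\Map(Q,Z(V))\to\Map(P,Z(V))$. On the fibres over a given map $Q\to Z(V)$ it is
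\[
\Map_{/T_0Z}(Q,B)\longrightarrow\Map_{/T_0Z}(P,B).
\]
This is an equivalence because $B$ is $S_Z$-local. Hence $Z_B$ is local.
\end{proof}

\subsection{The local derivatives}

\begin{definition}
A based functor $F$ is \emph{principal} if for every $k\geq1$ the map $T_kF\to T_{k-1}F$ is the fibre of a based map $T_{k-1}F\to H_k\Sigma\partial_kF$.
\end{definition}

Reduced functors are principal by Proposition \ref{prop:classical}(3). So is every loop functor $\Omega F'$, by the fibre sequence $\Omega T_kF'\to\Omega T_{k-1}F'\to H_k\partial_kF'$.

\begin{thm}\label{thm:derivatives}
Let $S$ be any set of maps of spaces, let $F$ be principal, and let $n\geq1$.
\begin{enumerate}
\item The map $F\to T_n^SF$ induces an $L$-equivalence on $\partial_j$ for $1\leq j\leq n$. In particular, $\partial_n^SF\simeq L\partial_nF$.
\item For $k\leq n$ we have $T_n^ST_kF\simeq T_k^SF$.
\item The map $T_{n-1}F\to H_n\Sigma\partial_nF$ extends to a map $T_{n-1}^SF\to G_n\Sigma\partial_nF$. If $Z$ is its fibre, then $T_n^SF\simeq Z_B$ for a based space $B$ over $T_0Z$.
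\item There is a map $D_n^SF\to G_n\partial_nF$ which is a base change of a map of constant functors.
\end{enumerate}
\end{thm}
\begin{proof}
Write $F_k=T_kF$. For $0\leq k\leq n$ we construct based maps $F_k\to Y_k$ in $\cP_n$ with the following properties.
\begin{enumerate}
\item[(a)] $Y_k$ is local, $k$-polynomial and nilpotent.
\item[(b)] $F_k\to Y_k$ is a local equivalence.
\item[(c)] The induced map $F_k\to Y_k^\circ:=(Y_k)_{T_0F}$ is a universal local equivalence.
\item[(d)] $F_k\to Y_k$ induces an $L$-equivalence on every $\partial_j$.
\end{enumerate}
For $k=0$, take $Y_0=L_ST_0F$. Then $Y_0^\circ=F_0$, and all four properties hold.

Suppose that $Y_{k-1}$ has been constructed. Put $H=H_k\Sigma\partial_kF$, $G=G_k\Sigma\partial_kF$ and $G^\circ=\fib(G\to T_0G)$. Since $G$ is local and polynomial, (b) extends the composite $F_{k-1}\to H\to G$ over $Y_{k-1}$. Let $Z$ be the fibre of the extension. We obtain a map of fibre sequences
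\[
\begin{array}{ccccc}
F_k&\longrightarrow&F_{k-1}&\longrightarrow&H\\
\downarrow&&\downarrow&&\downarrow\\
Z&\longrightarrow&Y_{k-1}&\longrightarrow&G .
\end{array}
\]
The functor $Z$ is local and $k$-polynomial. By (d) and Lemma \ref{lem:G}(2), the map $F_k\to Z$ is an $L$-equivalence on all derivatives.

Next, $Z$ is nilpotent. Indeed, $T_0Z=\fib(T_0Y_{k-1}\to T_0G)$, so $(Y_{k-1})_{T_0Z}=Y_{k-1}\times_GG^\circ$. Hence $Z\to(Y_{k-1})_{T_0Z}$ is a base change of $\ast\to G^\circ$, and $(Y_{k-1})_{T_0Z}$ is nilpotent by (a).

We claim that $F_k\to Z_{T_0F}$ is a universal local equivalence. Limits commute and $T_0H\simeq\ast$, so $Z_{T_0F}=Y_{k-1}^\circ\times_{G^\circ}\ast$. The map in question is the composite
\[
F_{k-1}\times_H\ast\longrightarrow F_{k-1}\times_{G^\circ}\ast\longrightarrow Y_{k-1}^\circ\times_{G^\circ}\ast .
\]
The second map is a base change of $F_{k-1}\to Y_{k-1}^\circ$, so (c) applies to it. The first is a base change of $\ast\to A$, where $A=\fib(H\to G^\circ)$. The functor $A$ is reduced, and its derivatives are $L$-acyclic by Lemma \ref{lem:G}(2). Thus $\Omega A$ is acyclic by Lemma \ref{lem:acyclic}, and $\ast\to A$ is a universal local equivalence by Lemma \ref{lem:fibre}. This proves the claim.

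Now apply Proposition \ref{prop:base} to $T_0F\to T_0Z$, and put $Y_k=Z_B$. Property (a) holds by construction. Property (c) is the claim, because $Y_k^\circ=Z_{T_0F}$. Property (b) follows from (c) and Proposition \ref{prop:base}. Property (d) holds because $Y_k$ and $Z$ have the same derivatives. This completes the induction.

By (a) and (b), $Y_k\simeq T_n^ST_kF$. Since $Y_k$ is $k$-polynomial, it also has the universal property of $T_k^SF$. This proves (2) and (3). Part (1) follows from (d) and Lemma \ref{lem:G}(1). For (4), take $k=n$. The fibre of $Z_B\to Y_{n-1}$ is $\Omega G\times_{T_0Z}B$, and $\Omega G=G_n\partial_nF$.
\end{proof}

\begin{cor}\label{cor:suspension}
Let $S$ be a set of based maps of connected spaces, and let $\Sigma S$ be the set of their suspensions. Then $\partial_n^{\Sigma S}F\simeq L\partial_nF$ for every based functor $F$.
\end{cor}
\begin{proof}
The sets $S$ and $\Sigma S$ define the same $L$. For every based space $X$, the map $\Omega X\to\Omega L_{\Sigma S}X$ is an $S$-localization \cite[Theorem 3.A.1]{Fa96}. Since $\Omega$ commutes with $T_n$ and with filtered colimits, Proposition \ref{prop:iterate} gives $\Omega T_n^{\Sigma S}F\simeq T_n^S\Omega F$. Now apply Theorem \ref{thm:derivatives} to $\Omega F$.
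\end{proof}

\section{Homogeneous functors and their classification}

\subsection{Homogeneous functors}
Let $\cC$ be a pointed presentable $\infty$-category and let $n\geq1$. For presentable $\cX$, the tensor product $\cX\otimes\cC$ is the category of limit-preserving functors $\cC^{\mathrm{op}}\to\cX$ \cite[Proposition 4.8.1.17]{HA}. Hence
\[
\poly{n}(\cC)\simeq\poly{n}(\Top_\ast)\otimes\cC,\qquad \Sp(\cC)^{BO(n)}\simeq\Sp^{BO(n)}\otimes\cC .
\]
Setting $\Lambda_n=H_n\otimes\cC$, we obtain an adjunction
\[
\Lambda_n\colon\Sp(\cC)^{BO(n)}\rightleftarrows\poly{n}(\cC)\colon\partial_n .
\]
The right adjoint is characterized by the fact that the mapping spectrum from $c\in\cC$ to $\partial_nF$ is $\partial_n\Map(c,F)$. In particular, it commutes with right adjoint functors of $\cC$. For $\cC=L_S\Top_\ast$ we have $\Sp(\cC)=L\Sp$ and $\Lambda_n=T_n^SH_n$.

\begin{definition}
A functor $F\in\poly{n}(\cC)$ is \emph{$n$-homogeneous} if $\Map(F,-)$ inverts every map of $\poly{n}(\cC)$ that is inverted by $\partial_n$. These functors form a full subcategory $\homog{n}(\cC)$. We call $F$ \emph{weakly $n$-homogeneous} if $T_{n-1}^{\cC}F\simeq\ast$.
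\end{definition}

The first notion is the right Bousfield localization used in \cite{BO13}, and in \cite{Ta24} for finite nullifications. Homogeneous functors are weakly homogeneous, because $\partial_n$ vanishes on $(n-1)$-polynomial functors.

Every $\Lambda_n\Theta$ is homogeneous by adjunction. Suppose that $\Lambda_n$ is fully faithful. For homogeneous $F$, the counit $\Lambda_n\partial_nF\to F$ is then a $\partial_n$-equivalence of homogeneous functors, hence an equivalence. So the classification amounts to the full faithfulness of $\Lambda_n$.

\subsection{Additive targets}
Write $\CGrp(\cC)$ for the commutative group objects of $\cC$. This category is additive and presentable, and $\Sp(\CGrp(\cC))\simeq\Sp(\cC)$. For additive presentable $\cA$ we have $\cA\simeq\Sp_{\geq0}\otimes\cA$ \cite[Theorem 4.6]{GGN}.

\begin{lem}\label{lem:groups}
Suppose that $\Lambda_n$ for $\cC$ preserves finite products. Then it is fully faithful if and only if $\Lambda_n$ for $\CGrp(\cC)$ is fully faithful.
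\end{lem}
\begin{proof}
Both adjoints preserve finite products, so the adjunction lifts to commutative group objects, with the same underlying unit. Every object of $\Sp(\cC)^{BO(n)}$ is a commutative group in a unique way, and $\CGrp(\poly{n}(\cC))=\poly{n}(\CGrp(\cC))$. The lifted right adjoint is $\partial_n$ for $\CGrp(\cC)$, since $\partial_n$ commutes with the forgetful functor. Thus the lifted adjunction is the one for $\CGrp(\cC)$.
\end{proof}

\begin{prop}\label{prop:additive}
If $\cA$ is additive and presentable, then $\Lambda_n$ is fully faithful. Moreover, $\partial_n$ is natural with respect to colimit-preserving functors between such categories.
\end{prop}
\begin{proof}
For $\cA=\Sp_{\geq0}=\CGrp(\Top_\ast)$, full faithfulness follows from Proposition \ref{prop:classical}(1) and Lemma \ref{lem:groups}. In this case $T_n$ is computed on underlying spaces. So $\partial_nT_n$ on $\Fun(\J,\Sp_{\geq0})$ is the restriction of the colimit-preserving functor $\partial_n$ on $\Fun(\J,\Sp)$. Hence $\partial_n$ preserves colimits on $\poly{n}(\Sp_{\geq0})$.

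We thus have an adjunction in which both functors preserve colimits and the unit is an equivalence. Tensoring with $\cA$ gives an adjunction with the same properties, natural in $\cA$. Its left adjoint is $H_n\otimes\Sp_{\geq0}\otimes\cA=\Lambda_n$.
\end{proof}

\begin{cor}\label{cor:spectra}
Let $S$ be any set of maps of spectra, and let $L$ be the localization at all shifts of the maps in $S$. Then $\homog{n}(L_S\Sp)\simeq(L\Sp)^{BO(n)}$, and $\partial_n^SF\simeq L\partial_nF$ for every $F\colon\J\to\Sp$.
\end{cor}
\begin{proof}
The category $L_S\Sp$ is additive, and its stabilization is $L\Sp$. Apply Proposition \ref{prop:additive} to $L_S\Sp$ and to the functor $L_S\colon\Sp\to L_S\Sp$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:classification}
Let $\cC$ be a pointed presentable $\infty$-category in which either
\begin{enumerate}
\item[(a)] finite products commute with filtered colimits, or
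\item[(b)] finite limits commute with sequential colimits.
\end{enumerate}
Then $\Lambda_n$ and $\partial_n$ are inverse equivalences between $\Sp(\cC)^{BO(n)}$ and $\homog{n}(\cC)$. In case (b),
\[
\Lambda_n\Theta(V)\simeq\Omega^\infty\big[(S^{nV}\wedge\Theta)_{hO(n)}\big],
\]
with orbits formed in $\Sp(\cC)$. In that case every $F\in\poly{n}(\cC)$ also fits in a fibre sequence $\Lambda_n\partial_nF\to F\to T_{n-1}^{\cC}F$, so weakly homogeneous functors are homogeneous.
\end{thm}
\begin{proof}
By Lemma \ref{lem:groups} and Proposition \ref{prop:additive}, the equivalence follows once $\Lambda_n$ preserves finite products.

Regard $\cC$ as a reflective subcategory of $\cD=\mathsf{Ind}(\cC^\kappa)$, with reflection $\ell$. The functors $H_n$ and $\partial_n$ are left exact, so they act by composition on left exact functors out of $(\cC^\kappa)^{\mathrm{op}}$. This gives the adjunction for $\cD$, which therefore inherits the classical theory. Its left adjoint $\Lambda_n^{\cD}$ is left exact, is given by the displayed formula in $\Sp(\cD)$, and satisfies $\Lambda_n^{\cD}\partial_nF=\fib(F\to T_{n-1}F)$ for $n$-polynomial $F$. For $\Theta\in\Sp(\cC)^{BO(n)}\subseteq\Sp(\cD)^{BO(n)}$, comparing universal properties gives
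\[
\Lambda_n\Theta\simeq T_n^{\cC}\Lambda_n^{\cD}\Theta .
\]

Assume (a). Any two objects of $\cD$ are filtered colimits in $\cD$ of objects $x_\alpha$ and $x'_\beta$ of $\cC$. Their product is the filtered colimit of the $x_\alpha\times x'_\beta$. So $\ell$ preserves finite products by (a). By Proposition \ref{prop:iterate}, so do $T_n^{\cC}$ and $\Lambda_n$.

Assume (b). Sequential colimits in $\cC$ then commute with each $\tau_k$, and $\Omega^\infty\colon\Sp(\cC)\to\cC$ preserves sequential colimits. Write $EO(n)$ as a sequential colimit of finite free $O(n)$-complexes $E_m$. Then $\Lambda_n^{\cD}\Theta$ is the colimit in $\cD$ of the $n$-polynomial functors
\[
V\longmapsto\Omega^\infty\big[(S^{nV}\wedge\Theta\wedge E_{m+})_{hO(n)}\big].
\]
These take values in $\cC$, because the orbits are finite colimits and $\Sp(\cC)\to\Sp(\cD)$ is exact. So $\ell\Lambda_n^{\cD}\Theta$ is their colimit in $\cC$. It is $n$-polynomial and is given by the stated formula, which preserves finite products.

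Finally, let $F\in\poly{n}(\cC)$. The functor $\ell T_{n-1}F$ is the colimit in $\cC$ of the $\tau_{n-1}^kF$. By (b) it is $(n-1)$-polynomial, so it is $T_{n-1}^{\cC}F$. Likewise $\ell\Lambda_n^{\cD}\partial_nF$ is the colimit in $\cC$ of the fibres of $F\to\tau_{n-1}^kF$. By (b) this is the fibre of $F\to T_{n-1}^{\cC}F$.
\end{proof}

Condition (a) holds in $L_S\Top_\ast$ for every $S$, because $L_S$ preserves finite products. It also holds in every semiadditive presentable $\infty$-category, and for the pointed objects of every cartesian closed one.

\subsection{Weakly homogeneous functors}

\begin{prop}\label{prop:weak}
Let $\cC$ be pointed and presentable, and let $F$ be weakly $n$-homogeneous. Then $\Sigma^2F$, formed in $\poly{n}(\cC)$, is $n$-homogeneous. If $\cC=L_S\Top_\ast$, then $\Sigma F$ is $n$-homogeneous, and every $n$-homogeneous functor arises in this way.
\end{prop}
\begin{proof}
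Let $Y\to Y'$ be a $\partial_n$-equivalence in $\poly{n}(\cC)$, with fibre $K$. By Proposition \ref{prop:classical}(2), the map $K\to\tau_{n-1}K$ has trivial fibre. Hence $\Omega K$ is $(n-1)$-polynomial, and $\Map(F,\Omega K)\simeq\ast$. The fibre sequence $\Omega^2Y\to\Omega^2Y'\to\Omega K$ now shows that $\Map(\Sigma^2F,-)$ inverts $Y\to Y'$.

Let $\cC=L_S\Top_\ast$. Replace $Y$ and $Y'$ by their parts over the base components of $T_0Y$ and $T_0Y'$. This preserves locality, loops and derivatives. The map
\[
Y\longrightarrow T_{n-1}Y\times_{T_{n-1}Y'}Y'
\]
is an equivalence on the fibres over the base point of $T_{n-1}Y$. That base point is an effective epimorphism, so the map is an equivalence. Thus $K$ is itself $(n-1)$-polynomial, and we may use the fibre sequence $\Omega Y\to\Omega Y'\to K$. Conversely, $\Lambda_n\Theta\simeq\Sigma\Lambda_n\Sigma^{-1}\Theta$.
\end{proof}

\part{Applications}

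\section{Bousfield classes}

\subsection{Local equivalences of reduced functors}

\begin{cor}\label{cor:whitehead}
Let $g$ be a map of based reduced functors, and let $n\geq1$. Then $T_n^Sg$ is an equivalence if and only if $L\partial_kg$ is an equivalence for $1\leq k\leq n$. Consequently, $T_n^S$ and $T_n^{S'}$ invert the same maps of based reduced functors if and only if $S$ and $S'$ define the same stable localization.
\end{cor}
\begin{proof}
One implication is Theorem \ref{thm:derivatives}(1). For the other, the fibre of $T_ng$ is acyclic by Lemma \ref{lem:acyclic}, and Lemma \ref{lem:fibre} applies. For the last statement, note that the maps $H_1\Theta\to\ast$ detect which spectra are $L$-acyclic.
\end{proof}

For instance, $S$, its set of suspensions, and nullification at the cones $C_f$ all define the same equivalences of reduced functors. Let $\cR_n\subseteq\poly{n}(\Top_\ast)$ be the full subcategory of reduced functors.

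\begin{cor}\label{cor:reduced}
The functor $T_n^S$ identifies the localization of $\cR_n$ at the maps inverted by $L\partial_1,\dots,L\partial_n$ with a full subcategory of $\poly{n}(L_S\Top_\ast)$.
\end{cor}
\begin{proof}
The restriction of $T_n^S$ to $\cR_n$ has the right adjoint $\rho Y=\fib(Y\to T_0Y)$. By Theorem \ref{thm:derivatives}(1) and Corollary \ref{cor:whitehead}, the unit $F\to\rho T_n^SF$ is inverted by $T_n^S$. By the triangle identity, the counit is an equivalence on the essential image of $T_n^S$. So $T_n^S$ is a reflective localization of $\cR_n$ onto that image. Corollary \ref{cor:whitehead} identifies the maps that it inverts.
\end{proof}

\section{Counterexamples}

Except in Example \ref{ex:BO}, $L_S$ denotes localization at mod $2$ homology \cite{Bo75}, so that $L$ is $2$-completion. The space $K(\Z_2,1)$ is local, and so is $K(M,j)$ for every $\F_2$-vector space $M$. We also use the following fact.
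\begin{equation}\tag{$\ast$}
\text{The fundamental group of a local space does not contain }\Z/2^\infty .
\end{equation}
Indeed, $K(\Z[1/2],1)$ is mod $2$ acyclic and two-dimensional. Every homomorphism from $\Z[1/2]$ to $\pi_1X$ is realized by a map, and this map is null if $X$ is local.

\subsection{The layers and the derivatives}

\begin{ex}\label{ex:KU}
Let $\Theta=KU_2^\wedge$ with the trivial $O(1)$-action. It is $L$-local. The spectrum $h_1\Theta(0)=\Theta\wedge\R P^\infty_+$ has $\Z/2^\infty$ in every odd degree. By $(\ast)$, the functor $F=H_1\Theta$ is not local.

The layer $D_1^SF=T_1^SF$ is not equivalent to $G_1\Theta$ either. On the one hand, $L_ST_0T_1^SF=T_0^SF\simeq\ast$, so $T_0D_1^SF$ is connected. On the other hand, the cofibre of $h_1\Theta(V)\to h_1\Theta(V\oplus\R)$ is a shift of $\Theta$, hence $L$-local. So the cofibre $A$ of $h_1\Theta\to Lh_1\Theta$ is constant, and $T_0G_1\Theta=\Omega^\infty A$. The group $\pi_{-1}h_1\Theta(0)=\Z/2^\infty$ dies under completion, so $\pi_0A\neq0$. Thus $T_0G_1\Theta$ is not connected.
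\end{ex}

\begin{ex}\label{ex:BO}
Let $L_S$ be localization at rational homology, so that $L$ is rationalization. Let $F(V)=BO(V)$. Then $\partial_1F$ is the sphere spectrum \cite[Example 2.7]{We95}, so $L\partial_1F\simeq H\Q$.

The Pontryagin classes give $L_SBO(k)\simeq\prod_{1\leq i\leq k/2}K(\Q,4i)$. Hence $L_SBO(V)\to L_SBO$ is $(2\dim V)$-connected. A map with this connectivity is inverted by $T_1$, by \cite[Lemma e.3]{We98}. So $T_1L_SF$ is the constant local functor $L_SBO$, and $\partial_1^SF=0$.
\end{ex}

\subsection{Weakly homogeneous functors}

\begin{prop}\label{prop:Q2}
For every $n\geq1$ there is a $\partial_n$-equivalence $A\to F$ of weakly $n$-homogeneous functors with mod $2$ local values, such that $A$ and $F$ are not equivalent. The functor $F$ is not $n$-homogeneous.
\end{prop}
\begin{proof}
Let $C_2=\{\pm1\}\subseteq O(n)$, and put
\[
R=H\F_2^{hC_2},\qquad E(V)=(H\F_2\wedge S^{nV})^{hC_2}.
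\]
The ring $R$ is the free associative $H\F_2$-algebra on a class $t$ of degree $-1$. Graded $\F_2[t]$-modules therefore define $R$-modules. By the Thom isomorphism, $E(V)\simeq\Sigma^{m}R$ with $m=n\dim V$. The norm sequence exhibits $E$ as an extension of the constant functor $H\F_2^{tC_2}=R[t^{-1}]$ by $h_n(O(n)_+\wedge_{C_2}H\F_2)$. So $E$ is $n$-polynomial, and $T_{n-1}E=R[t^{-1}]$.

Let $\Gamma=\Q_2$, regarded as a discrete group, and let $\Gamma_k=2^{-k}\Z_2$. Consider the graded $\F_2[t][\Gamma]$-module
\[
M=\bigoplus_{k\geq0}\Sigma^{-k}\F_2[\Gamma/\Gamma_k],
\]
on which $t$ acts by the projections $\Gamma/\Gamma_k\to\Gamma/\Gamma_{k+1}$. The augmentations define a $\Gamma$-equivariant surjection $M\to R$. Its kernel $I$ satisfies $I[t^{-1}]=0$, since any finite subset of $\Gamma$ lies in some $\Gamma_k$. Thus $I\otimes_RE$ is $n$-polynomial and is annihilated by $T_{n-1}$.

Let $A$ be the fibre of $\Omega^\infty(M\otimes_RE)\to\Omega^\infty E$ over the point $1\in\Omega^\infty E(0)$. It carries an action of $\Gamma$, and we put $F=A_{h\Gamma}$. Choose a point of $A(0)$ as base point. Translation gives $A\simeq\Omega^\infty(I\otimes_RE)$, so $A$ is local and homogeneous in the classical sense. The fibre sequence $A\to F\to B\Gamma$ shows that $F$ is $n$-polynomial, that $T_{n-1}F=B\Gamma$, and that $A\to F$ is a $\partial_n$-equivalence. Since $\Gamma$ is a rational vector space, $B\Gamma$ is mod $2$ acyclic. So $T_{n-1}^SF\simeq\ast$.

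We check that $F(V)$ is local. The class $1$ is nonzero in $\pi_0E(V)=\F_2$, because it is nonzero in $R[t^{-1}]$. So $\pi_0A(V)$ is the set of elements of $\F_2[\Gamma/\Gamma_m]$ whose support has odd cardinality. The $2$-group $\Gamma/\Gamma_m$ acts freely on itself, so the stabilizer of each such element is exactly $\Gamma_m$. Each component of $F(V)$ therefore fibres over $B\Gamma_m\simeq K(\Z_2,1)$, with fibre a component of $A(V)$.

This fibre is a simple space whose homotopy groups vanish above degree $m$. For $1\leq j\leq m$, its $j$-th homotopy group is the augmentation ideal of $\F_2[\Gamma/\Gamma_{m-j}]$. The group $\Gamma_m$ acts on it through a finite $2$-group, hence nilpotently. So each component of $F(V)$ is built from $K(\Z_2,1)$ by finitely many principal fibrations whose fibres are Eilenberg--Mac\,Lane spaces of $\F_2$-vector spaces. It is therefore local.

Finally, $T_0A\simeq\ast$ and $T_0F\simeq B\Gamma$, so $A$ and $F$ are not equivalent. Since $A\simeq\Lambda_n\partial_nA$ is homogeneous, $F$ cannot be.
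\end{proof}

\subsection{General presentable targets}

\begin{prop}\label{prop:arrows}
Let $\cC$ be the pointed presentable $\infty$-category of maps $X_0\to X_1$ of based spaces with $X_0$ mod $2$ local. Then $\partial_1\colon\homog{1}(\cC)\to\Sp(\cC)^{BO(1)}$ is not an equivalence.
\end{prop}
\begin{proof}
We show that its left adjoint $\Lambda_1$ is not fully faithful. The objects of $\Sp(\cC)$ are the maps of spectra with $L$-local source. Let $\Theta=KU_2^\wedge$, $H=H_1\Theta$ and $Y=T_1^SH$. Let $C$ be the cofibre of $H\to Y$ in $\poly{1}(\Top_\ast)$. Comparing universal properties gives
\[
\Lambda_1(\Theta\to0)=(Y\to C).
\]
It suffices to show that $\partial_1C\neq0$.

Put $B=T_0Y$. It is mod $2$ acyclic, hence connected, and $T_0C=B$. By Theorem \ref{thm:derivatives}, $H\to Y\to B$ is a fibre sequence. Suppose that $\partial_1C=0$. Then $C\to B$ has trivial fibre over an effective epimorphism $\ast\to B$, so it is an equivalence. Thus $B$ is the pushout of $\ast\leftarrow H\to Y$ in $\cP_1$. Pulling back along $\ast\to B$, we find that
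\[
\begin{array}{ccc}
H\times\Omega B&\longrightarrow&H\\
\downarrow&&\downarrow\\
\Omega B&\longrightarrow&\ast
\end{array}
\]
is a pushout. Here the left map is the projection, and the top map restricts to the identity on $H$.

Taking vertical cofibres gives an equivalence $\Sigma H\wedge\Omega B_+\to\Sigma H$ which restricts to the identity on $\Sigma H$. The functor $H_1$ is fully faithful and preserves colimits, so $\Theta\wedge\Omega B=0$. Since $\Theta$ is rationally nontrivial, $\Omega B$ is rationally acyclic. So $B$ is simply connected and has torsion homotopy groups. As $B$ is mod $2$ acyclic, these groups are odd torsion. It follows that $\pi_1H(0)=\Z/2^\infty$ embeds in $\pi_1Y(0)$, contradicting $(\ast)$.
\end{proof}

\begin{thebibliography}{ABFJ}

\bibitem[ABFJ]{ABFJ} M.~Anel, G.~Biedermann, E.~Finster and A.~Joyal, \emph{Left exact monoidal localizations from tidy maps}, arXiv:2606.04263.

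\bibitem[Ba17]{Ba17} D.~Barnes, \emph{Rational orthogonal calculus}, J. Homotopy Relat. Struct. 12 (2017); arXiv:1511.05184.

\bibitem[BKT]{BKT} D.~Barnes, M.~K\k{e}dziorek and N.~Taggart, \emph{A Dwyer--Rezk classification for polynomial functors in Weiss calculus}, arXiv:2508.03808.

\bibitem[BO13]{BO13} D.~Barnes and P.~Oman, \emph{Model categories for orthogonal calculus}, Algebr. Geom. Topol. 13 (2013), 959--999.

\bibitem[Bo75]{Bo75} A.~K.~Bousfield, \emph{The localization of spaces with respect to homology}, Topology 14 (1975), 133--150.

\bibitem[Bo94]{Bo94} A.~K.~Bousfield, \emph{Localization and periodicity in unstable homotopy theory}, J. Amer. Math. Soc. 7 (1994), 831--873.

\bibitem[Fa96]{Fa96} E.~Dror Farjoun, \emph{Cellular spaces, null spaces and homotopy localization}, Lecture Notes in Math. 1622, Springer, 1996.

\bibitem[GGN]{GGN} D.~Gepner, M.~Groth and T.~Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. 15 (2015), 3107--3153.

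\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[MT]{MT} C.~Malin and N.~Taggart, \emph{Koszul duality and a classification of stable Weiss towers}, arXiv:2409.01335.

\bibitem[Ta24]{Ta24} N.~Taggart, \emph{The localization of orthogonal calculus with respect to homology}, Algebr. Geom. Topol. 24 (2024), 1505--1549; arXiv:2109.13806.

\bibitem[We95]{We95} M.~Weiss, \emph{Orthogonal calculus}, Trans. Amer. Math. Soc. 347 (1995), 3743--3796.

\bibitem[We98]{We98} M.~Weiss, \emph{Erratum to ``Orthogonal calculus''}, Trans. Amer. Math. Soc. 350 (1998), 851--855.

\end{thebibliography}

\end{document}
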